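\documentclass[11pt]{article}
\usepackage[margin=1.15in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\pd}{\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bfseries Local Well-posedness of Free Boundary Problems for the Three-Dimensional Semi-geostrophic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
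\maketitle

\begin{abstract}
We construct classical solutions of the three-dimensional incompressible semi-geostrophic equations with a free surface, bottom topography, a moving shoreline and a variable Coriolis parameter. The initial pressure is of class $C^{2,\alpha}$ and satisfies the strict stability condition. Where two parts of the boundary meet, their angle in the metric defined by the stability matrix must be less than $\pi/(2+\alpha)$. No smallness or convexity of the domain is needed. The solution is unique, keeps the regularity of the data, and depends smoothly on the data in Lagrangian variables. At a right angle, classical solutions can fail to exist for smooth data arbitrarily close to rest. In a periodic layer with constant Coriolis parameter, a solution can end only by blow-up of the pressure Hessian.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider a rotating, stratified fluid which occupies a bounded moving domain $\Omega_t\subset\M$, where $\M$ is $\R^3$ or $\mathbb T^2\times\R$. The unknowns are the pressure $p$ and the velocity $u$. The Coriolis parameter $f=f(x_1,x_2)$ is smooth and nowhere zero. Write $Ja=e_3\times a$, $\Pi a=(a_1,a_2,0)$ and $D_t=\pd_t+u\cdot\nabla$. The semi-geostrophic equations are
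\begin{subequations}\label{SG}
\begin{equation}\label{SGint}
\begin{cases}
D_tu_g+fJu+\Pi\nabla p=0, & u_g=f^{-1}J\nabla p,\\
D_t\rho=0, & \rho=-\pd_3p,\\
\dv u=0,
\end{cases}
\qquad\text{in }\Omega_t,
\end{equation}
with the boundary conditions
\begin{equation}\label{SGbc}
\begin{cases}
p=0,\quad V_{\pd\Omega_t}=u\cdot n&\text{on the free surface},\\
u\cdot n=0&\text{on the solid boundary}.
\end{cases}
\end{equation}
\end{subequations}
Here $u_g$ is the geostrophic velocity, $\rho$ is the density, $n$ is the outer normal and $V_{\pd\Omega_t}$ is the normal speed of the boundary. The free surface may meet the solid boundary along a moving curve, the shoreline.

Multiplying the momentum equation by $-fJ$ turns the first two lines of \eqref{SGint} into
\begin{equation}\label{SGgrad}
D_t\nabla p+\cB(x,\nabla p)\,u=\cG(x,\nabla p),
\end{equation}
where $\cB(x,\xi)=f^2\Pi-f^{-1}(\Pi\xi)\otimes\nabla f$ and $\cG(x,\xi)=fJ\xi$. We work under the strict stability condition
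\begin{equation}\label{stable}
Q\eta\cdot\eta>0\quad\text{for all }\eta\ne0,\qquad Q:=D^2p+\cB(x,\nabla p).
\end{equation}
The matrix $Q$ need not be symmetric when $f$ varies. There is no evolution equation for $u$, which must be recovered from $p$ at each instant. The problem solved here is the existence and uniqueness of classical solutions of \eqref{SG}.

\subsection{Geometric Motivation}\label{sec:motivation}

Suppose first that $f$ is constant. Then $Q$ is the Hessian of $P=p+\frac{f^2}2|\Pi x|^2$, and \eqref{stable} is a strict form of the convexity principle of \textsc{Cullen and Purser} \cite{CP84}. In the geostrophic coordinates $y=\nabla P(x)$, the Legendre transform $P^*$ solves a Monge--Amp\`ere equation. The condition $p=0$ becomes
\begin{equation}\label{duallaw}
y\cdot\nabla P^*-P^*-\frac{f^2}2|\Pi\nabla P^*|^2=0 .
\end{equation}
With the full gradient in place of its horizontal part, this is the Legendre-dual boundary law that \textsc{Liu and Luo} \cite{LL26} found for the Euler--Monge--Amp\`ere system.

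Their treatment of that law is our starting point. The left side of \eqref{duallaw} is the pressure, evaluated on the other configuration. They show that this pulled-back pressure has one more derivative than its formula suggests. The transport map then gains a derivative, with no further regularity of the boundary. They also show that the linearized law is a Robin condition of the favourable sign. As a result, their free boundary problem can be solved in Lagrangian variables with no loss of derivatives.

Geostrophic coordinates are not available when $f$ varies, but the identity behind Legendre duality survives. Let $X$ be the flow of $u$, and put $\xi=\nabla p\circ X$ and $q=p\circ X$. Then
\begin{equation}\label{lag}
\nabla q=(DX)^T\xi,\qquad \pd_t\xi+\cB(X,\xi)\,\pd_tX=\cG(X,\xi).
\end{equation}
Differentiate the first identity in time and define $\phi$ by $\phi\circ X=\pd_tq-\xi\cdot\pd_tX$, so that $\phi=\pd_tp$. This gives the balance problem
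\begin{equation}\label{balance}
Qu+\nabla\phi=\cG,\quad \dv u=0\quad\text{in }\Omega_t,\qquad
\phi+u\cdot\nabla p=0\quad\text{on the free surface},
\end{equation}
with $u\cdot n=0$ on the solid boundary. Eliminating $u$ leaves a coercive Robin problem for $\phi$. If $p\in C^{2,\alpha}$, its coefficients are only $C^\alpha$, and Schauder theory suggests $u\in C^\alpha$. That is one derivative too few for the evolution.

The missing derivative is found by following the pressure along the motion. For every constant vector $a$,
\begin{equation}\label{gain}
Q(u-a)+\nabla(\phi+a\cdot\nabla p)=\cG-\cB a ,
\end{equation}
and the right side belongs to $C^{1,\alpha}$. If $a=u(x_0)$, the new potential is the material derivative of the pressure with the velocity frozen at $x_0$. The rough matrix $Q$ now multiplies a field which vanishes at $x_0$. This use of the pulled-back pressure is pointwise, so it applies to a nonsymmetric $Q$ and at points of the shoreline.

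\subsection{Related Work}

The semi-geostrophic equations were developed by \textsc{Hoskins} \cite{Hos75} as a model of large-scale flow and of fronts. For constant $f$ there is an extensive theory of weak solutions. \textsc{Benamou and Brenier} \cite{BB98} solved the dual equations, \textsc{Cullen and Feldman} \cite{CF06} obtained Lagrangian solutions, and \textsc{Ambrosio, Colombo, De Philippis and Figalli} \cite{ACDF14} obtained Eulerian solutions in convex domains. H\"older estimates for the three-dimensional dual equations appear in the recent work \cite{CGLWZ26}. Weak solutions with a free surface were constructed by \textsc{Cullen and Gangbo} \cite{CG01} for shallow water, and by \textsc{Cheng} \cite{Che16} and \textsc{Cullen, Kuna, Pelloni and Wilkinson} \cite{CKPW19} in three dimensions. These constructions use geostrophic coordinates and do not give uniqueness.

Less is known about classical solutions. \textsc{Loeper} \cite{Loe06} proved local well-posedness on the torus for constant $f$. \textsc{Lisai and Wilkinson} \cite{LW20} treated flows of constant potential vorticity between two rigid plates. For variable $f$, \textsc{Cheng, Cullen and Feldman} \cite{CCF18} solved the two-dimensional periodic problem, including the shallow water system, and \textsc{Silini} \cite{Sil23} solved the problem in smooth bounded planar domains. We know of no earlier classical well-posedness theorem for the three-dimensional equations with a free surface, with a variable Coriolis parameter, or in a general bounded container. Theorems~\ref{thm:exist} and~\ref{thm:unique} cover all three cases.

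Besides \cite{LL26}, we use several established ideas. The reduction to an ordinary differential equation on a space of maps, and the use of relabelling to propagate smoothness, go back to \textsc{Ebin and Marsden} \cite{EM70}. The regularity proof follows the blow-up method of \textsc{Simon} \cite{Sim97}, with the choice of scales used by \textsc{Serra} \cite{Ser15}. The exponent $\pi/\theta$ at a corner of opening $\theta$ is classical \cite{Gri85}. Restrictions on the contact angle also occur for water waves; see \cite{dP19,MW21}.

\subsection{Main Results}

Fix $0<\alpha<1$. The solid boundary is described by smooth functions $\beta_1,\dots,\beta_N$ on $\M$, and we put $\beta_0=p$. In the \emph{free-surface case} let $\mathcal I=\{0,\dots,N\}$ and $\kappa=0$. In the \emph{rigid case} let $\mathcal I=\{1,\dots,N\}$ and $\kappa=1$.

A \emph{state} of class $C^{2,\alpha}$ is a pair $(\Omega,p)$ with the following properties. The function $p$ belongs to $C^{2,\alpha}(\M)$, and only its restriction to $\overline\Omega$ matters. The set $\Omega$ is a bounded connected component of $\{\beta_i>0\text{ for all }i\in\mathcal I\}$. At each point of $\pd\Omega$, at most two of these functions vanish, and the gradients of those that vanish are linearly independent. The \emph{faces} are $\Sigma^i=\overline\Omega\cap\{\beta_i=0\}$. In the free-surface case we require $\Sigma^0\ne\emptyset$. An \emph{edge point} is a point of two faces.

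Under \eqref{stable}, the formula $\langle a,b\rangle_Q=\frac12(a\cdot Q^{-1}b+b\cdot Q^{-1}a)$ defines an inner product. The angle $\theta\in(0,\pi)$ at a point of $\Sigma^i\cap\Sigma^j$ is given by
\begin{equation*}
\cos\theta=-\frac{\langle\nabla\beta_i,\nabla\beta_j\rangle_Q}{|\nabla\beta_i|_Q\,|\nabla\beta_j|_Q}.
\end{equation*}
A state is \emph{admissible} if \eqref{stable} holds on $\overline\Omega$ and
\begin{equation}\label{angle}
(2+\alpha)\,\theta<\pi\quad\text{at every edge point}.
\end{equation}
This condition is empty for a smooth container and for a periodic layer. A stable state with acute edges satisfies it after $\alpha$ is decreased. For example, take a fluid at rest in a basin $\{x_3>b(x_1,x_2)\}$, with $p=p(x_3)$, $p'<0<p''$, and $\nabla b\neq0$ on the shoreline. Then $\tan\theta=\sqrt{p''}\,|\nabla b|/|f|$, so the shoreline is always acute.

For a bounded Lipschitz domain $O$, let
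\begin{equation*}
\sF(O):=\{\nabla\chi+G:\ \chi\in C^{1,\alpha}(\overline O),\ G\in C^{1,\alpha}(\overline O;\R^3)\},
\end{equation*}
with the quotient norm. It is a Banach space contained in $C^\alpha(\overline O;\R^3)$.

\begin{theorem}[Static balance]\label{thm:static}
Let $(\Omega,p)$ be an admissible state of class $C^{2,\alpha}$. For all $F\in\sF(\Omega)$, $g\in C^\alpha(\overline\Omega)$ and $g_i\in C^{1,\alpha}(\Sigma^i)$, the problem
\begin{equation}\label{static}
\begin{cases}
Qu+\nabla\phi=F,\quad \dv u+\kappa\int_\Omega\phi=g&\text{in }\Omega,\\
u\cdot\nabla\beta_i+\delta_{i0}\,\phi=g_i&\text{on }\Sigma^i,\ i\in\mathcal I,
\end{cases}
\end{equation}
has a unique solution $(u,\phi)\in C^{1,\alpha}(\overline\Omega;\R^3\times\R)$. The solution operator is bounded.
\end{theorem}

Given an initial state $(\Omega_0,p_0)$, let $\E^\alpha$ be the space of triples $U=(X,\xi,q)$ of class $C^{1,\alpha}$ on $\overline\Omega_0$, with values in $\M\times\R^3\times\R$. We write $X$ as the identity plus an $\R^3$-valued function, so that $\E^\alpha$ is an affine Banach space. A triple \emph{represents} a state $(\Omega,p)$ if $X\colon\overline\Omega_0\to\overline\Omega$ is an orientation-preserving diffeomorphism which maps each face onto the corresponding face, and $\xi=\nabla p\circ X$, $q=p\circ X$.

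A \emph{classical solution of class $C^{2,\alpha}$} is a curve $U\in C^1([0,T];\E^\alpha)$, starting from $U_0=(\Id,\nabla p_0,p_0)$, which represents states $(\Omega_t,p_t)$ and satisfies \eqref{SGint} with $u_t=\pd_tX_t\circ X_t^{-1}$. The boundary conditions \eqref{SGbc} then hold, and all the equations hold pointwise. In the rigid case we normalize the pressure by keeping $\int_{\Omega_t}p_t$ constant.

\begin{theorem}[Local existence]\label{thm:exist}
Let $(\Omega_0,p_0)$ be an admissible state of class $C^{2,\alpha}$. There are $T>0$ and a classical solution $U\in C^\infty([0,T];\E^\alpha)$ whose states are all admissible. In particular,
\begin{equation*}
p_t\in C^{2,\alpha}(\overline\Omega_t),\qquad u_t\in C^{1,\alpha}(\overline\Omega_t;\R^3),
\end{equation*}
and the free surface and the shoreline are of class $C^{2,\alpha}$.

If $p_0$ is smooth, then on the same time interval $p_t$ and $u_t$ are smooth in $\Omega_t$, the free surface is smooth away from the shoreline, and the shoreline is a smooth curve.
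\end{theorem}

\begin{theorem}[Uniqueness, stability and smooth dependence]\label{thm:unique}
Let $U$ be the solution of Theorem~\ref{thm:exist} and let $0<\gamma\le\alpha$. Every classical solution of class $C^{2,\gamma}$ with the same initial state coincides with $U$ on their common interval.

After decreasing $T$, there are a neighbourhood $\mathscr N$ of $U_0$ in $\E^\alpha$ and a smooth map $\mathfrak S\colon[0,T]\times\mathscr N\to\E^\alpha$ with the following property. If $U_0'\in\mathscr N$ represents a state, then $\mathfrak S(\cdot,U_0')$ represents the solution issuing from that state, and
\begin{equation}\label{stability}
\sup_{0\le t\le T}\|\mathfrak S(t,U_0')-U(t)\|_{C^{1,\alpha}}\le C\|U_0'-U_0\|_{C^{1,\alpha}}.
\end{equation}
\end{theorem}

The next result says that in a layer the only possible singularity is a front.

\begin{theorem}[Continuation]\label{thm:front}
Let $f$ be constant, $\M=\mathbb T^2\times\R$, $N=1$ and $\beta_1=x_3-b(x_1,x_2)$. Let $(\Omega_0,p_0)$ be an admissible free-surface state of class $C^{2,\alpha}$ without edge points, with $\pd_3p_0<0$ on $\overline\Omega_0$. Let $[0,T^*)$ be the maximal interval on which the solution exists and is admissible of class $C^{2,\alpha}$. If $T^*<\infty$, then
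\begin{equation*}
\limsup_{t\uparrow T^*}\|D^2p_t\|_{L^\infty(\Omega_t)}=\infty .
\end{equation*}
\end{theorem}

The angle condition cannot be dropped. It fails at rest in a flat-bottomed basin with vertical walls, which is the setting of the weak theory in \cite{CKPW19}.

\begin{theorem}[Nonexistence at a right angle]\label{thm:right}
Let $\M=\R^3$, $f=1$, $N=2$ and $\beta_1=x_3$. Let $\beta_2=\beta_2(x_1,x_2)$ be a defining function of a smooth bounded planar domain, with $\beta_2=x_1$ near the origin. For small $\varepsilon\ne0$, the pressure
\begin{equation*}
p_0=(1-x_3)+\tfrac12(1-x_3)^2+\varepsilon x_2x_3
\end{equation*}
defines a smooth state which satisfies \eqref{stable} and has $\theta=\pi/2$ at the origin. No classical solution issues from this state, on any time interval.
\end{theorem}

We make no claim about obtuse edges, about the equator $f=0$, or about unstratified fluids, for which \eqref{stable} degenerates.

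The proof of Theorem~\ref{thm:static} starts from the weak solution of the Robin problem. Identity \eqref{gain} and a blow-up argument reduce its regularity to a Liouville theorem in a wedge. For the evolution, we extend the balance problem to triples which need not satisfy the constraint in \eqref{lag}. The extended problem defines a smooth vector field on an open subset of $\E^\alpha$, and its flow preserves the constraint.

\section{Static Balance Problems}\label{sec:static}

This section proves Theorems~\ref{thm:static} and~\ref{thm:right}. We use the convention $(DV)_{ij}=\pd_jV_i$. The domain of a state is Lipschitz, since near each point it is diffeomorphic to one of the model domains
\begin{equation*}
W_j:=\{y\in\R^3:\ y_i>0\text{ for }1\le i\le j\},\qquad j=0,1,2 .
\end{equation*}
In particular, H\"older functions on it have bounded extensions. We first record why $\sF$ is the appropriate space of data.

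\begin{lemma}[Products]\label{lem:product}
The map $(a,b)\mapsto a\nabla b$ is bounded from $C^{1,\alpha}(\overline O)\times C^{1,\alpha}(\overline O)$ to $\sF(O)$. Hence multiplication by a $C^{1,\alpha}$ function, and the pullback $F\mapsto(DY)^TF\circ Y$ by a $C^{1,\alpha}$ diffeomorphism $Y$, are bounded operations on these spaces.
\end{lemma}

\begin{proof}
Extend $a$ and $b$ to a flat three-torus containing $\overline O$, and put $\omega=a\nabla b$. By mollification, $\curl\omega=\nabla a\times\nabla b\in C^\alpha$ in the sense of distributions. If $\bar\omega$ is the mean of $\omega$, then
\begin{equation*}
\omega=\nabla\big(\Delta^{-1}\dv\omega\big)+\big(\bar\omega-\curl\Delta^{-1}(\nabla a\times\nabla b)\big).
\end{equation*}
Both expressions in parentheses are bounded in $C^{1,\alpha}$ by the Schauder estimate. The other assertions follow from $a(\nabla\chi+G)=a\nabla\chi+aG$ and
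\begin{equation*}
(DY)^T(\nabla\chi+G)\circ Y=\nabla(\chi\circ Y)+\sum_l(G_l\circ Y)\nabla Y_l .\qedhere
\end{equation*}
\end{proof}

The columns $Qe_l=\nabla\pd_lp+\cB e_l$ belong to $\sF(\Omega)$. By Lemma~\ref{lem:product}, the left side of \eqref{static} is therefore a bounded operator between the spaces of Theorem~\ref{thm:static}. By the open mapping theorem, it suffices to prove that it is bijective.

\subsection{Construction of the Static Solution}

Put $A=Q^{-1}$. Its symmetric part is uniformly positive definite. The outer normal on $\Sigma^i$ is $-\nabla\beta_i/|\nabla\beta_i|$. Substituting $u=A(F-\nabla\phi)$ into \eqref{static} and integrating by parts gives
\begin{equation}\label{weak}
\begin{split}
&\int_\Omega A\nabla\phi\cdot\nabla\zeta+\int_{\Sigma^0}\frac{\phi\,\zeta}{|\nabla p|}+\kappa\int_\Omega\phi\int_\Omega\zeta\\
&\qquad=\int_\Omega AF\cdot\nabla\zeta+\int_\Omega g\zeta+\sum_{i\in\mathcal I}\int_{\Sigma^i}\frac{g_i\,\zeta}{|\nabla\beta_i|}
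\qquad\text{for all }\zeta\in H^1(\Omega).
\end{split}
\end{equation}
The integral over $\Sigma^0$ is absent in the rigid case. In either case the left side is coercive on $H^1(\Omega)$ by Poincar\'e's inequality. The Lax--Milgram theorem gives a unique $\phi\in H^1(\Omega)$, and this proves uniqueness in Theorem~\ref{thm:static}. It remains to show that $\phi$ and $u=A(F-\nabla\phi)$ belong to $C^{1,\alpha}$. The equations \eqref{static} then follow from \eqref{weak}.

\subsection{Rigidity in the model domains}

Let $W=W_j$. We call a field $v$ on $W$ \emph{solenoidal} in an open set $B\subset\R^3$ if
\begin{equation*}
\int_Wv\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(B).
\end{equation*}
This includes the condition $v_i=0$ on the face $\{y_i=0\}$. It extends by density to test functions of class $H^1$. On $W_2$, the angle $\theta$ is computed with $\beta_1=y_1$ and $\beta_2=y_2$.

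\begin{lemma}[Liouville theorem]\label{lem:liouville}
Let $Q$ be a constant matrix with positive definite symmetric part. If $j=2$, assume that $(2+\alpha)\theta<\pi$. Let $w$ be a field on $W$ which is solenoidal in $\R^3$ and satisfies
\begin{equation}\label{growth}
\int_{W\cap B_R}|w|^2\le CR^{5+2\alpha}\qquad(R\ge1).
\end{equation}
If $Qw-L$ is a gradient for some affine field $L$, then $w$ is affine.
\end{lemma}

\begin{proof}
Call a solenoidal field $w$ \emph{homogeneous} if $Qw=\nabla k$ for some function $k$. Then $\int_WA\nabla k\cdot\nabla\zeta=0$ for all test functions $\zeta$, where $A=Q^{-1}$. Let $\tau$ be a direction tangent to all the faces. Caccioppoli's inequality for the difference quotients of $k$ shows that $\pd_\tau w$ is homogeneous and that
\begin{equation}\label{cacc}
\int_{W\cap B_R}|\pd_\tau w|^2\le CR^{-2}\int_{W\cap B_{3R}}|w|^2 .
\end{equation}

\emph{Step 1: if $j=2$, a homogeneous field which satisfies \eqref{growth} and is independent of $y_3$ is a constant multiple of $e_3$.} In this case $\pd_3k$ is constant. The field $e_3$ is homogeneous and $Q_{33}>0$, so after subtracting a multiple of $e_3$ we may assume that $k=k(y_1,y_2)$. On the planar quadrant, $k$ then solves the conormal problem for the upper left $2\times2$ block of $A$. Its Dirichlet integral over the part of the quadrant in $B_R$ is $O(R^{4+2\alpha})$.

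Make the linear change of variables which turns the symmetric part of this block into the identity. The quadrant becomes a sector of opening $\theta$, and the equation becomes
\begin{equation*}
\int\nabla k\cdot\nabla\zeta+c\int dk\wedge d\zeta=0
\end{equation*}
for a constant $c$. It holds for all $\zeta$ with bounded support and $\nabla\zeta\in L^2$. Both integrals are conformally invariant. We may therefore transfer the equation to the upper half-plane by $z\mapsto z^{\pi/\theta}$. There
\begin{equation*}
\int_{B_R^+}|\nabla k|^2\le CR^{(4+2\alpha)\theta/\pi}=o(R^2)\qquad\text{as }R\to\infty .
\end{equation*}
The two-dimensional version of \eqref{cacc} shows that the tangential derivative of $k$ is constant. Since $k$ is harmonic, it is affine, and the last estimate makes it constant.

\emph{Step 2: reduction to a homogeneous field.} Let $j=2$. A linear field $My$ is solenoidal exactly when
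\begin{equation*}
\tr M=M_{12}=M_{13}=M_{21}=M_{23}=0 .
\end{equation*}
These matrices form a space of dimension four. On it, consider the linear map
\begin{equation}\label{algebra}
M\longmapsto\big(QM-(QM)^T,\ M_{33}\big)\in\R^3\times\R .
\end{equation}
If $M$ is in its kernel, then $My$ is homogeneous and $Me_3=0$. Step~1 gives $M=0$. Thus \eqref{algebra} is bijective. In particular, there is a solenoidal linear field $My$ such that $QMy-L$ is a gradient.

The same conclusion holds for $j\le1$. Indeed, choose a wedge of small angle $\theta$ which, if $j=1$, has one face in $\pd W$. Apply the preceding result to it after a linear change of variables. The linear field obtained is solenoidal on $W$ as well. In every case, subtracting $My$ makes $w$ homogeneous.

\emph{Step 3: conclusion.} By \eqref{growth} and \eqref{cacc}, every tangential derivative of $w$ of order $l$ satisfies
\begin{equation}\label{tangential}
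\int_{W\cap B_R}|\pd^l_\tau w|^2\le CR^{5+2\alpha-2l}.
\end{equation}
Those of order four therefore vanish. If $j=0$, then $w$ is a polynomial. If $j=1$, then $k$ is a polynomial in $y_2,y_3$ with coefficients depending on $y_1$. Since $A_{11}>0$, the equation for $k$ shows that these coefficients are polynomials, starting from those of highest degree. In both cases \eqref{growth} forces $w$ to be affine.

Let $j=2$. By Step~1, $\pd_3^3w$ is constant, and by \eqref{tangential} it is zero. The same argument gives $\pd_3^2w=0$, and then $\pd_3w=ce_3$ for some $c$. By the bijectivity of \eqref{algebra}, there is a homogeneous linear field $My$ with $Me_3=ce_3$. Step~1 applies to $w-My$, so $w$ is affine.
\end{proof}

\subsection{Boundary regularity of solenoidal fields}

The second part of the next proposition is the gain of a derivative described in \S\ref{sec:motivation}.

\begin{proposition}\label{prop:local}
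Let $W=W_j$ and $O=W\cap B_2$. Let $Q$ be a matrix field on $\overline O$ with columns in $\sF(O)$ and positive definite symmetric part. If $j=2$, assume \eqref{angle} on the edge. Suppose that $v\in L^2(O)$ is solenoidal in $B_2$, that $\phi\in H^1(O)$, and that $Qv+\nabla\phi=F$.
\begin{enumerate}
\item[(i)] If $F\in C^\gamma(\overline O)$ with $0<\gamma\le\alpha$, then $v\in C^\gamma(\overline{W\cap B_1})$.
\item[(ii)] If $F\in\sF(O)$, then $v\in C^{1,\alpha}(\overline{W\cap B_1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=0$ in case (i), and $m=1$, $\gamma=\alpha$ in case (ii). Let $\sigma=m+\gamma$, and let $\mathcal P_m$ be the space of polynomial fields of degree at most $m$. For $x\in\overline{W\cap B_1}$ and $0<r\le1$, define
\begin{equation*}
E(x,r)^2:=r^{-3}\min_{L\in\mathcal P_m}\int_{W\cap B_r(x)}|v-L|^2,\qquad
\Theta(r):=\sup_x\sup_{r\le\varrho\le1}\varrho^{-\sigma}E(x,\varrho),
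\end{equation*}
and let $L_{x,r}$ be the minimizer. The function $\Theta$ is finite and nonincreasing. By Campanato's theorem \cite{Cam64}, a bound $E(x,r)\le Cr^{m+\gamma}$ for all $x$ and $r$ implies $v\in C^{m,\gamma}$. So it suffices to show that $\Theta$ is bounded.

\emph{Step 1: choice of scales.} Suppose that $\Theta$ is unbounded. Then there are $x_k$ and $r_k\to0$ such that
\begin{equation*}
\Theta_k:=\Theta(r_k)\to\infty,\qquad E(x_k,r_k)\ge\tfrac12r_k^\sigma\Theta_k .
\end{equation*}
Write $L_k:=L_{x_k,r_k}=a_k+M_k(x-x_k)$, with $M_k=0$ if $m=0$. Comparison of the minimizers at two consecutive radii gives
\begin{equation*}
\sup_{B_\varrho(x)}|L_{x,2\varrho}-L_{x,\varrho}|\le C\varrho^\sigma\Theta(\varrho).
\end{equation*}
Summing over the radii $\varrho=2^ir_k$ has two consequences. First, for every fixed $\delta\in(0,1)$ we have $|a_k|+|M_k|\le C+C\Theta(\delta)+C\delta^\gamma\Theta_k$. Hence
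\begin{equation}\label{coeff}
1+|a_k|+|M_k|=o(\Theta_k).
\end{equation}
Second, since $\sigma>m$, the fields
\begin{equation*}
w_k(y):=\frac{(v-L_k)(x_k+r_ky)}{\Theta_kr_k^\sigma}
\end{equation*}
satisfy $\int_{B_R}|w_k|^2\le CR^{3+2\sigma}$ for $1\le R\le1/r_k$, the integral being taken over their domain. On the unit ball, the $L^2$ distance from $w_k$ to $\mathcal P_m$ is at least $1/2$.

Pass to a subsequence along which $x_k\to x_\infty$. We may also assume that the distance from the origin to each rescaled face either converges or tends to infinity. After a bounded translation of the variable $y$, the faces of the first kind pass through the origin. On every fixed ball, the domain of $w_k$ then agrees for large $k$ with a fixed model domain $W_\infty$. If $W_\infty$ has two faces, then $x_\infty$ is an edge point. Thus $Q_\infty:=Q(x_\infty)$ satisfies the hypotheses of Lemma~\ref{lem:liouville} on $W_\infty$.

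\emph{Step 2: the rescaled equations.} We claim that, for suitable functions $\psi_k$ and affine fields $\ell_k$,
\begin{equation}\label{frozen}
\big|Q(v-L_k)+\nabla\psi_k-\ell_k\big|\le C(1+|a_k|+|M_k|)\,|x-x_k|^\sigma\quad\text{in }O .
\end{equation}
In case (i), take $\psi_k=\phi$ and $\ell_k=F(x_k)-Q(x_k)a_k$. In case (ii), write $F=\nabla\chi+G$ and $Qe_l=\nabla\chi_l+G_l$, with all of $\chi,G,\chi_l,G_l$ in $C^{1,\alpha}$. As in \eqref{gain}, take $\psi_k=\phi-\chi+\sum_la_{k,l}\chi_l$. Then
\begin{equation*}
Q(v-L_k)+\nabla\psi_k=G-\sum_la_{k,l}G_l-Q(x)M_k(x-x_k).
\end{equation*}
Expand $G$ and $G_l$ to first order at $x_k$, and replace $Q(x)$ by $Q(x_k)$ in the last term. Each error is bounded by the right side of \eqref{frozen}, which proves the claim.

Every affine field is a gradient plus a field $Sy$ with $S$ skew-symmetric. The rescaled matrices converge locally uniformly to $Q_\infty$. So \eqref{coeff} and \eqref{frozen} give functions $\phi_k$ and skew-symmetric matrices $S_k$ with
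\begin{equation}\label{rescaled}
Q_\infty w_k+\nabla\phi_k-S_ky\to0\quad\text{in }L^2(W_\infty\cap B_R)\text{ for every }R .
\end{equation}
Testing with curls of fields compactly supported in $W_\infty$ shows that $S_k$ is bounded.

There are also affine fields $\hat L_k$ such that $w_k+\hat L_k$ is solenoidal in each fixed ball for large $k$. We may take $\hat L_k$ in a fixed complement of the space of solenoidal affine fields on $W_\infty$. On this complement,
\begin{equation*}
\sup\Big\{\int_{W_\infty}L\cdot\nabla\zeta:\ \zeta\in C_c^\infty(B_1),\ \|\nabla\zeta\|_{L^2}\le1\Big\}
\end{equation*}
is a norm of $L$, because all the faces pass through the origin. The bound on $w_k$ therefore shows that $\hat L_k$ is bounded.

\emph{Step 3: passage to the limit.} Normalize the additive constant in $\phi_k$. Along a subsequence, $S_k\to S$ and $\hat L_k\to\hat L$. Moreover, on bounded sets, $w_k\rightharpoonup w$ in $L^2$, and $\phi_k\to\phi_\infty$ weakly in $H^1$ and strongly in $L^2$. The limit satisfies $Q_\infty w+\nabla\phi_\infty=Sy$, and $w+\hat L$ is solenoidal.

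The fields $z_k=w_k+\hat L_k-w-\hat L$ are solenoidal, and $Q_\infty z_k+\nabla(\phi_k-\phi_\infty)\to0$ strongly on bounded sets by \eqref{rescaled}. For a smooth cutoff $\eta\geq0$, it follows that
\begin{equation*}
\begin{split}
\int\eta\,Q_\infty z_k\cdot z_k&=-\int\eta\,z_k\cdot\nabla(\phi_k-\phi_\infty)+o(1)\\
&=\int(\phi_k-\phi_\infty)\,z_k\cdot\nabla\eta+o(1)\longrightarrow0 .
\end{split}
\end{equation*}
Thus $w_k\to w$ strongly on bounded sets, and so $w\notin\mathcal P_m$. On the other hand, Lemma~\ref{lem:liouville} applies to $w+\hat L$ and shows that $w$ is affine. If $m=0$, the growth bound with $\sigma<1$ makes $w$ constant. In both cases $w\in\mathcal P_m$, a contradiction.
\end{proof}

\subsection{Higher regularity}

We return to the weak solution of \eqref{weak}. Near a point of $\overline\Omega$ which lies on $j$ faces, choose $C^{2,\alpha}$ coordinates $x=\Psi(y)$ in which $y_1,\dots,y_j$ are the corresponding functions $\beta_i$. Then $\Omega$ becomes $W=W_j$ near the origin. With $\mathcal J=|\det D\Psi|\in C^{1,\alpha}$, set
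\begin{gather*}
\tilde u=\mathcal J\,(D\Psi)^{-1}u\circ\Psi,\qquad \tilde\phi=\phi\circ\Psi,\\
\tilde Q=\mathcal J^{-1}(D\Psi)^T(Q\circ\Psi)D\Psi,\qquad \tilde F=(D\Psi)^TF\circ\Psi .
\end{gather*}
By Lemma~\ref{lem:product}, $\tilde F$ and the columns of $\tilde Q$ belong to $\sF$. The matrix $\tilde Q$ has positive definite symmetric part, and the angle $\theta$ is unchanged. We have $\tilde Q\tilde u+\nabla\tilde\phi=\tilde F$. For test functions supported near the origin, \eqref{weak} becomes
\begin{equation}\label{flat}
\int_W\tilde u\cdot\nabla\zeta=-\int_W\tilde g\,\zeta-\sum_{i\le j}\int_{\overline W\cap\{y_i=0\}}\tilde g_i\,\zeta .
\end{equation}
Here $\tilde g\in C^\alpha$. On a solid face $\tilde g_i\in C^{1,\alpha}$, and on the free surface $\tilde g_i$ is a $C^{1,\alpha}$ function minus $\mathcal J\tilde\phi$.

We first show that $\phi$ is H\"older continuous. Convert the boundary integrals in \eqref{flat} into volume integrals, using $\int_{\overline W\cap\{y_i=0\}}\omega=-\int_W\pd_i\omega$. Then reflect $\tilde\phi$ evenly across the faces. The reflected function solves, in a full ball, a uniformly elliptic equation in divergence form with bounded measurable coefficients and bounded data. Such solutions are locally H\"older continuous by the De Giorgi--Nash theorem \cite[Theorem~8.24]{GT01}. Thus $\phi\in C^\gamma(\overline\Omega)$ for some $\gamma\in(0,\alpha]$.

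Next we remove the data from \eqref{flat}. Extend $\tilde g_i$ to be independent of $y_i$. Let $\tilde g^{\,e}$ be the even reflection of $\tilde g$, multiplied by a radial cutoff which equals one near the origin. Put
\begin{equation*}
H=\sum_{i\le j}\tilde g_i\,e_i+\nabla\Delta^{-1}\tilde g^{\,e},\qquad v=\tilde u-H,
\end{equation*}
where $\Delta^{-1}$ is the Newtonian potential. The last term of $H$ belongs to $C^{1,\alpha}$ and is tangent to the faces. Hence $H$ satisfies \eqref{flat} near the origin. So $v$ is solenoidal there, and
\begin{equation*}
\tilde Qv+\nabla\tilde\phi=\tilde F-\tilde QH .
\end{equation*}

We apply Proposition~\ref{prop:local} three times, after a dilation, in each of finitely many charts. Since $\phi\in C^\gamma$, we have $H\in C^\gamma$. Part (i) gives $u\in C^\gamma(\overline\Omega)$, so $\phi$ is Lipschitz. Now $H\in C^\alpha$, and part (i) gives $u\in C^\alpha(\overline\Omega)$ and $\phi\in C^{1,\alpha}(\overline\Omega)$. Finally $H\in C^{1,\alpha}$, so $\tilde QH\in\sF$ by Lemma~\ref{lem:product}. Part (ii) gives $v\in C^{1,\alpha}$, and hence $u\in C^{1,\alpha}(\overline\Omega)$. This proves Theorem~\ref{thm:static}.

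\subsection{An obstruction at a right angle}

For the data of Theorem~\ref{thm:right}, the fluid lies between $x_3=0$ and a smooth graph close to $x_3=1$. Moreover,
\begin{equation*}
Q=\begin{pmatrix}1&0&0\\0&1&\varepsilon\\0&\varepsilon&1\end{pmatrix},\qquad \cG=(-\varepsilon x_3,0,0).
\end{equation*}
Thus \eqref{stable} holds. Also $\langle e_1,e_3\rangle_Q=0$, so $\theta=\pi/2$ at the origin.

A classical solution would satisfy \eqref{balance} at $t=0$ with $u\in C^1(\overline\Omega_0)$. Then $Qu-\cG$ is curl free. Two components of this condition read
\begin{equation*}
\pd_2u_1-\pd_1(u_2+\varepsilon u_3)=0,\qquad \pd_3u_1-\pd_1(\varepsilon u_2+u_3)=-\varepsilon .
\end{equation*}
Near the origin, $u_1=0$ on $\{x_1=0\}$ and $u_3=0$ on $\{x_3=0\}$. Hence $\pd_2u_1=\pd_3u_1=\pd_1u_3=0$ at the origin. The first identity gives $\pd_1u_2(0)=0$, and the second gives $\pd_1u_2(0)=1$. This contradiction proves Theorem~\ref{thm:right}.

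\section{Well-posedness of Dynamical Problems}\label{sec:dynamics}

We now prove Theorems~\ref{thm:exist}--\ref{thm:front}. All functions are defined on the fixed domain $\Omega_0$, whose faces are denoted by $\Sigma^i_0$. A triple $U=(X,\xi,q)$ which represents a state satisfies
\begin{equation}\label{constraints}
\nabla q=(DX)^T\xi\ \text{ in }\Omega_0,\qquad q=0\ \text{ on }\Sigma^0_0,\qquad \beta_i(X)=0\ \text{ on }\Sigma^i_0\quad(i\ge1).
\end{equation}
The conditions on $\Sigma_0^0$ are omitted in the rigid case, here and below.

\subsection{Technical Preliminaries}

Let $U\in\E^\alpha$ satisfy $\det DX>0$ on $\overline\Omega_0$. We do not impose \eqref{constraints}. For $(V,\Phi)\in C^{1,\alpha}(\overline\Omega_0;\R^3\times\R)$, define
\begin{equation}\label{operator}
\cL[U](V,\Phi):=
\begin{pmatrix}
\nabla\Phi-(DV)^T\xi+(DX)^T\cB(X,\xi)V\\[.5ex]
\tr\big(DV\,(DX)^{-1}\big)+\kappa\int_{\Omega_0}(\Phi-\xi\cdot V)\det DX\\[.5ex]
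\Phi|_{\Sigma_0^0},\qquad \big(V\cdot\nabla\beta_i(X)\big)|_{\Sigma^i_0}\quad(i\ge1)
\end{pmatrix},
\end{equation}
and put $\mathcal R[U]:=\big((DX)^T\cG(X,\xi),0,0\big)$. Let $\sO^\alpha$ be the set of those $U$ for which $\cL[U]$ is an isomorphism onto
\begin{equation*}
\sF(\Omega_0)\times C^\alpha(\overline\Omega_0)\times\prod_{i\in\mathcal I}C^{1,\alpha}(\Sigma^i_0).
\end{equation*}

\begin{lemma}[The extended balance problem]\label{lem:field}
The set $\sO^\alpha$ is open, and it contains every triple which represents an admissible state of class $C^{2,\alpha}$. The equations
\begin{equation}\label{ODE}
(V,\Phi)=\cL[U]^{-1}\mathcal R[U],\qquad
\pd_tX=V,\quad \pd_t\xi=\cG(X,\xi)-\cB(X,\xi)V,\quad \pd_tq=\Phi
\end{equation}
define a smooth vector field on $\sO^\alpha$. The set and the vector field are invariant under $U\mapsto U\circ\varphi$, where $\varphi$ is a $C^{1,\alpha}$ diffeomorphism of $\overline\Omega_0$ isotopic to the identity which preserves each face.
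\end{lemma}

\begin{proof}
The first row of \eqref{operator} equals
\begin{equation*}
\nabla\Phi-\sum_l\xi_l\nabla V_l+\sum_l\big(\cB(X,\xi)V\big)_l\nabla X_l .
\end{equation*}
It belongs to $\sF(\Omega_0)$ by Lemma~\ref{lem:product}, as does the first component of $\mathcal R[U]$. Composition with a fixed smooth function is a smooth operation on $C^{1,\alpha}$, and matrix inversion is smooth on its domain in $C^\alpha$. All the other operations in $\cL$ and $\mathcal R$ are bounded and multilinear. Hence $U\mapsto\cL[U]$ is smooth in operator norm and $\mathcal R$ is smooth. It follows that $\sO^\alpha$ is open and that the vector field is smooth.

Suppose that $U$ represents an admissible state $(\Omega,p)$. Write
\begin{equation*}
V=u\circ X,\qquad \Phi=(\phi+u\cdot\nabla p)\circ X .
\end{equation*}
This is an isomorphism between pairs $(u,\phi)$ and pairs $(V,\Phi)$ of class $C^{1,\alpha}$. By the chain rule, the first row of \eqref{operator} is $(DX)^T(Qu+\nabla\phi)\circ X$. The other rows are the remaining left sides of \eqref{static}, composed with $X$. Theorem~\ref{thm:static} and Lemma~\ref{lem:product} show that $U\in\sO^\alpha$.

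Finally, replacing $U,V,\Phi$ by their compositions with $\varphi$ replaces each row of $\cL$ and $\mathcal R$ by its pullback. These pullbacks are isomorphisms, which gives the invariance.
\end{proof}

\begin{lemma}[Recovery of the state]\label{lem:recover}
Let $(\Omega_0,p_0)$ be admissible. Every $U\in\E^\alpha$ which is close enough to $U_0$ and satisfies \eqref{constraints} represents an admissible state of class $C^{2,\alpha}$.
\end{lemma}

\begin{proof}
The map $X-\Id$ has an extension to $\M$ with small $C^1$ norm. So $X$ is a diffeomorphism of $\overline\Omega_0$ onto the closure of a Lipschitz domain $\Omega$. Put $p=q\circ X^{-1}$. The first constraint gives $\nabla p=\xi\circ X^{-1}\in C^{1,\alpha}$. Hence $p\in C^{2,\alpha}(\overline\Omega)$, and we extend it to $\M$.

The functions $q$ and $\beta_i\circ X$ are $C^1$-close to $p_0$ and $\beta_i$, and they vanish on the corresponding faces of $\Omega_0$. They are therefore positive on the rest of $\overline\Omega_0$. Near a face, this is seen by integrating the transversal derivative in the coordinates of \S\ref{sec:static}. Thus $\Omega$ is a connected open subset of $\{\beta_i>0\text{ for all }i\in\mathcal I\}$, and its boundary lies outside this set. So $\Omega$ is a component, and its faces are $X(\Sigma^i_0)$. Since $D^2p\circ X=D\xi\,(DX)^{-1}$, the independence of the gradients and the conditions \eqref{stable} and \eqref{angle} persist by continuity.
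\end{proof}

\subsection{Construction of Solutions}

By Lemma~\ref{lem:field} and the Picard--Lindel\"of theorem, \eqref{ODE} has a smooth local flow $\mathfrak S$ on $\sO^\alpha$, and $U_0\in\sO^\alpha$. Choose $T>0$ and a neighbourhood $\mathscr N$ of $U_0$ such that $\mathfrak S$ is defined and Lipschitz on $[-T,T]\times\mathscr N$, with values in the neighbourhood given by Lemma~\ref{lem:recover}.

Let $U(t)=\mathfrak S(t,U_0')$, where $U'_0\in\mathscr N$ represents a state. The first row of $\cL[U](V,\Phi)=\mathcal R[U]$ gives
\begin{equation}\label{propagate}
\pd_t\big(\nabla q-(DX)^T\xi\big)=\nabla\Phi-(DV)^T\xi-(DX)^T(\cG-\cB V)=0 .
\end{equation}
The last row gives $\pd_tq=0$ on $\Sigma^0_0$ and $\pd_t\big(\beta_i(X)\big)=0$ on $\Sigma^i_0$. So \eqref{constraints} holds for all $t$. By Lemma~\ref{lem:recover}, $U(t)$ represents an admissible state $(\Omega_t,p_t)$.

Put $u_t=V\circ X_t^{-1}\in C^{1,\alpha}(\overline\Omega_t)$. The equation for $\xi$ in \eqref{ODE} is \eqref{SGgrad}. The second row of \eqref{operator} gives
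\begin{equation*}
\dv u_t=-\kappa\int_{\Omega_t}\pd_tp .
\end{equation*}
In the free-surface case $\kappa=0$. In the rigid case $u_t$ is tangent to the whole boundary, so the integral of $\dv u_t$ vanishes. Then both sides are zero, which also gives the normalization of the pressure. Thus \eqref{SG} holds. Taking $U_0'=U_0$ gives the solution in Theorem~\ref{thm:exist}. The free surface and the shoreline are regular level sets of $p_t$ and of $(p_t,\beta_i)$, so they are of class $C^{2,\alpha}$.

Suppose now that $p_0$ is smooth. Let $\mathsf v_1,\dots,\mathsf v_k$ be smooth vector fields on $\overline\Omega_0$ tangent to all its faces. Let $\varphi_s$, $s\in\R^k$, be the composition of their flows at times $s_1,\dots,s_k$. The map $s\mapsto U_0\circ\varphi_s$ is smooth with values in $\E^\alpha$. By the invariance in Lemma~\ref{lem:field},
\begin{equation*}
U(t)\circ\varphi_s=\mathfrak S(t,U_0\circ\varphi_s),
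\end{equation*}
and the right side is smooth in $(t,s)$. Differentiating at $s=0$ shows that all iterated derivatives of $U(t)$ and $\pd_tU(t)$ along such fields belong to $C^{1,\alpha}$. These fields span the tangent spaces of the interior, of each open face and of each edge. So $U(t)$ and $\pd_tU(t)$ are smooth on each of these sets. This proves Theorem~\ref{thm:exist}.

\subsection{Uniqueness of Solutions and Dependence on Initial Data}

Let $U'$ be a classical solution of class $C^{2,\gamma}$, where $0<\gamma\le\alpha$, with $U'(0)=U_0$. It satisfies \eqref{lag} and \eqref{constraints}. Differentiate the constraints in time as in \eqref{propagate}, and use $\dv u=0$ and the normalization of the pressure. This gives
\begin{equation*}
\cL[U'](\pd_tX',\pd_tq')=\mathcal R[U'] .
\end{equation*}
Hence $U'$ solves \eqref{ODE} in $\E^\gamma$ whenever it lies in $\sO^\gamma$.

An admissible state of class $C^{2,\alpha}$ is also admissible of class $C^{2,\gamma}$, so $U(t)\in\sO^\gamma$ for all $t$. If $U'(t_0)=U(t_0)$, both curves therefore solve \eqref{ODE} in $\sO^\gamma$ near $t_0$, and they agree there. The set of times at which they agree is open and closed, and it contains $0$. This proves uniqueness.

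The map $\mathfrak S$ constructed above has the remaining properties in Theorem~\ref{thm:unique}. For a general $U_0'\in\mathscr N$ which represents a state, the fluid flow is $X_t\circ X_0^{-1}$. Estimate \eqref{stability} is the Lipschitz bound for $\mathfrak S$. This proves Theorem~\ref{thm:unique}.

\subsection{Continuation of Solutions}

In the setting of Theorem~\ref{thm:front}, suppose that $T^*<\infty$ and that $D^2p_t$ is bounded on $[0,T^*)$. We show that the solution extends past $T^*$. The constants below do not depend on $t$.

\subsubsection{Lipschitz bounds}

Since $f$ is constant, $Q$ is symmetric. Put
\begin{equation*}
Z:=D\xi+f^2\Pi\,DX=(Q\circ X)\,DX .
\end{equation*}
Differentiating the second equation of \eqref{lag} in space gives
\begin{equation}\label{Zeq}
\pd_tZ=fJ\big(Z-f^2DX\big)=fJ\big(I-f^2Q^{-1}\circ X\big)Z .
\end{equation}
The matrices $J$ and $JQ^{-1}$ are traceless. Hence $\det Z=\det Q\circ X$ is independent of time. Together with the upper bound on $Q$, this gives $cI\le Q\le CI$. By \eqref{Zeq}, the matrices $Z$, $DX$, $D\xi$ and $(DX)^{-1}$ are bounded.

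The density is transported, so $\pd_3p_t\le-c$. A vertical ray directed downward from a point of $\Omega_t$ can therefore leave $\Omega_t$ only through the bottom. The bottom face has no edge points, so it is the whole graph of $b$. Thus $\Omega_t=\{b<x_3<h_t\}$ for a function $h_t$ on $\mathbb T^2$. At a maximum point of $h_t$ we have $\Pi\nabla p_t=0$. Since $D\xi$ and $\xi_3$ are bounded, $\xi$ is bounded, and $h_t$ is bounded in $C^2$. The preimage under $X_t$ of a vertical segment joining the two faces joins the two faces of $\Omega_0$. Hence $h_t-b\ge c$. It follows that the maps $X_t$ are uniformly bi-Lipschitz.

\subsubsection{H\"older bounds}

We claim that the H\"older seminorms on $\overline\Omega_0$ satisfy
\begin{equation}\label{linear}
[DX_t]_\alpha\le C\big(1+[Z_t]_\alpha\big).
\end{equation}
Suppose not. Along a sequence of times, $m_k:=[DX_k]_\alpha$ then satisfies $(1+[Z_k]_\alpha)/m_k\to0$. Choose points $z_k\neq z_k'$, at distance $r_k$, with
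\begin{equation*}
|DX_k(z_k)-DX_k(z'_k)|\ge\tfrac12\varepsilon_k,\qquad \varepsilon_k:=m_kr_k^\alpha .
\end{equation*}
Since $DX_k$ is bounded, so is $\varepsilon_k$. Hence $r_k\to0$ and $r_k=o(\varepsilon_k)$.

Pass to a subsequence. If $\operatorname{dist}(z_k,\pd\Omega_0)/r_k\to\infty$, let $\bar z_k=z_k$. If this ratio is bounded, let $\bar z_k$ be a nearest boundary point. Put $F_k=DX_k(\bar z_k)$, and define $w_k$ by
\begin{equation*}
X_k(\bar z_k+r_ky)=X_k(\bar z_k)+r_kF_k\big(y+\varepsilon_kw_k(y)\big).
\end{equation*}
Then $w_k(0)=0$, $Dw_k(0)=0$ and $[Dw_k]_\alpha\le C$. The oscillation of $Dw_k$ on a fixed ball is bounded below. The rescaled domains converge to $W$, which is $\R^3$ or a half-space through the origin. After extension and extraction, $w_k\to w$ locally in $C^1$ and $\varepsilon_k\to\varepsilon\ge0$. The limit satisfies $|w(y)|\le C|y|^{1+\alpha}$ and is not affine.

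We pass three conditions to the limit. First, $\det(I+\varepsilon_kDw_k)=1$. Second, the matrix $Z_k^TDX_k=(DX_k)^T(Q\circ X_k)DX_k$ is symmetric and uniformly positive definite. Let $S_k$ be its value at $\bar z_k$. Because $[Z_k]_\alpha=o(m_k)$, its value at $\bar z_k+r_ky$ is
\begin{equation*}
S_k\big(I+\varepsilon_kDw_k(y)\big)+o(\varepsilon_k).
\end{equation*}
With $S=\lim S_k$, we conclude that $S\,Dw$ is symmetric and that $S(I+\varepsilon Dw)$ is positive definite.

Third, suppose that $W$ is a half-space with normal $n$. Let $N_k$ be the unit normal of the image boundary at $X_k(\bar z_k)$. Then $F_k^TN_k$ is normal to $\pd\Omega_0$ at $\bar z_k$. Both boundaries are uniformly $C^2$. So, for $z\in\pd\Omega_0$ with $|z-\bar z_k|=O(r_k)$,
\begin{equation*}
N_k\cdot\big(X_k(z)-X_k(\bar z_k)\big)=O(r_k^2),\qquad N_k\cdot F_k(z-\bar z_k)=O(r_k^2).
\end{equation*}
Hence $F_k^TN_k\cdot w_k=O(r_k/\varepsilon_k)\to0$ on the rescaled boundary. This gives $w\cdot n=0$ on $\pd W$.

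If $\varepsilon=0$, the first condition gives $\dv w=0$. Then $w$ is solenoidal and $Sw$ is a gradient, so $w$ is affine by Lemma~\ref{lem:liouville}.

If $\varepsilon>0$, write $S(y+\varepsilon w)=\nabla P$. The function $P$ is convex and of class $C^2$, and $\det D^2P=\det S$. In the variable $S^{1/2}y$ it satisfies the homogeneous Neumann condition on the boundary, if there is one. Its even reflection is then a convex $C^2$ function on $\R^3$ whose Hessian has constant positive determinant. Every such function is a quadratic polynomial, by the J\"orgens--Calabi--Pogorelov theorem (see \cite{Fig17}). Again $w$ is affine. This contradiction proves \eqref{linear}.

\subsubsection{Extension of the solution}

By \eqref{Zeq}, \eqref{linear} and Gronwall's inequality, $[Z_t]_\alpha$ and $[DX_t]_\alpha$ are bounded on $[0,T^*)$. Together with \eqref{constraints}, this shows that $U(t)$ is bounded in $\E^\alpha$, modulo horizontal periods in $X$.

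Fix $0<\gamma<\alpha$. Along a sequence $t_k\uparrow T^*$, the triples $U(t_k)$ converge in $\E^\gamma$ to some $U_*\in\E^\alpha$. The bi-Lipschitz bounds, the constraints, and the inequalities $Q\ge cI$, $\pd_3p\le-c$ and $h_t-b\ge c$ pass to the limit. So $U_*$ represents an admissible state of class $C^{2,\alpha}$. By Lemma~\ref{lem:field}, it belongs to both $\sO^\gamma$ and $\sO^\alpha$.

The lifespan of \eqref{ODE} in $\E^\gamma$ is uniform near $U_*$. Hence $U$ extends past $T^*$ as an integral curve in $\E^\gamma$, with $U(T^*)=U_*$. There is also an integral curve in $\E^\alpha$ through $U_*$, defined on both sides of $T^*$. The two curves agree by uniqueness in $\E^\gamma$. Apply Theorem~\ref{thm:exist} to the state represented by $U_*$. It shows that the extension consists of admissible states of class $C^{2,\alpha}$ for a short time. This contradicts the maximality of $T^*$ and proves Theorem~\ref{thm:front}.

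\begin{thebibliography}{99}
\small

\bibitem{ACDF14} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, \emph{A global existence result for the semigeostrophic equations in three dimensional convex domains}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1251--1268.

\bibitem{BB98} J.-D. Benamou and Y. Brenier, \emph{Weak existence for the semigeostrophic equations formulated as a coupled Monge--Amp\`ere/transport problem}, SIAM J. Appl. Math. \textbf{58} (1998), 1450--1461.

\bibitem{Cam64} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 137--160.

\bibitem{Che16} J. Cheng, \emph{Semigeostrophic equations in physical space with free upper boundary}, Calc. Var. Partial Differential Equations \textbf{55} (2016).

\bibitem{CCF18} J. Cheng, M. Cullen and M. Feldman, \emph{Classical solutions to semi-geostrophic system with variable Coriolis parameter}, Arch. Ration. Mech. Anal. \textbf{227} (2018), 215--272.

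\bibitem{CGLWZ26} G. Cui, C. Gu, N. Q. Le, L. Wang and B. Zhou, \emph{Global H\"older estimates for linearized Monge--Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization}, arXiv:2610.02071 (2026).

\bibitem{CF06} M. Cullen and M. Feldman, \emph{Lagrangian solutions of semigeostrophic equations in physical space}, SIAM J. Math. Anal. \textbf{37} (2006), 1371--1395.

\bibitem{CG01} M. Cullen and W. Gangbo, \emph{A variational approach for the 2-dimensional semi-geostrophic shallow water equations}, Arch. Ration. Mech. Anal. \textbf{156} (2001), 241--273.

\bibitem{CKPW19} M. J. P. Cullen, T. Kuna, B. Pelloni and M. Wilkinson, \emph{The stability principle and global weak solutions of the free surface semi-geostrophic equations in geostrophic coordinates}, Proc. R. Soc. A \textbf{475} (2019).

\bibitem{CP84} M. J. P. Cullen and R. J. Purser, \emph{An extended Lagrangian theory of semi-geostrophic frontogenesis}, J. Atmos. Sci. \textbf{41} (1984), 1477--1497.

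\bibitem{dP19} T. de Poyferr\'e, \emph{A priori estimates for water waves with emerging bottom}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 763--812.

\bibitem{EM70} D. G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{Fig17} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

\bibitem{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Gri85} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Hos75} B. J. Hoskins, \emph{The geostrophic momentum approximation and the semi-geostrophic equations}, J. Atmos. Sci. \textbf{32} (1975), 233--242.

\bibitem{LW20} S. Lisai and M. Wilkinson, \emph{Smooth solutions of the surface semi-geostrophic equations}, Calc. Var. Partial Differential Equations \textbf{59} (2020).

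\bibitem{LL26} S. Liu and T. Luo, \emph{Local well-posedness of free boundary problems for the Euler--Monge--Amp\`ere equations}, arXiv:2609.16717 (2026).

\bibitem{Loe06} G. Loeper, \emph{A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system}, SIAM J. Math. Anal. \textbf{38} (2006), 795--823.

\bibitem{MW21} M. Ming and C. Wang, \emph{Water-waves problem with surface tension in a corner domain II: the local well-posedness}, Comm. Pure Appl. Math. \textbf{74} (2021), 225--285.

\bibitem{Ser15} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 615--629.

\bibitem{Sil23} L. Silini, article on local-in-time existence for the semi-geostrophic equations in curved planar domains (2023), cited as [Sil23] in \cite{LL26}.

\bibitem{Sim97} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

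\end{thebibliography}

\end{document}
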